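\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Homma's constant is $q-1$]{Homma's constant is $q-1$,\\ and the Sziklai bound in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_q(d)$ be the largest number of rational points on an irreducible projective curve of degree $d$ over $\F_q$. Homma's constant $D(q)=\limsup M_q(d)/d$ is the analogue of Ihara's constant with the degree in place of the genus. Its value was not known for any $q$. We prove that $D(q)=q-1$ for every $q$. To do so we determine, for all $n$ and $q$, the least degree of a curve through all points of $\PP^n(\F_q)$, and we give explicit smooth curves of that degree. We also prove the conjecture of Beelen and Montanucci that a nondegenerate curve of degree $d$ in $\PP^n$, $n\ge3$, has at most $(d-n+1)q+1$ rational points, and we find all cases of equality. The second proof keeps track of non-split singularities, at which a closed point of higher degree is pinched to a rational point.
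\end{abstract}

\maketitle

\section{Introduction}

A \emph{curve} is a geometrically integral projective curve over $\F_q$, possibly singular. A curve in $\PP^n$ is \emph{nondegenerate} if it lies in no hyperplane. Put
\[
\pi_n=\#\PP^n(\F_q)=1+q+\dots+q^n,\qquad
\delta_n=\pi_0+\dots+\pi_{n-1}=q^{n-1}+2q^{n-2}+\dots+n,
\]
with $\delta_0=0$. Then
\begin{equation}\label{eq:pidelta}
\pi_n=(q-1)\delta_n+n+1 .
\end{equation}

\subsection{What was known}

Homma and Kim \cite{HK10} settled Sziklai's conjecture: a curve of degree $d\ge2$ in $\PP^2$ has at most $(d-1)q+1$ rational points. The only exception, up to projective equivalence, is one smooth quartic $K$ over $\F_4$, which has $14$ points. Homma \cite[Theorem~3.2]{Ho} then proved that a nondegenerate curve $C\subset\PP^n$ of degree $d$ satisfies
\begin{equation}\label{eq:homma}
\#C(\F_q)\le\frac{\pi_n}{\delta_n}\,d .
\end{equation}
We address three problems that have remained open.

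\smallskip
\emph{Homma's constant.} Let $M_q(d)$ be the maximum of $\#C(\F_q)$ over curves of degree $d$ in projective spaces of all dimensions. Homma \cite[\S5]{Ho} introduced
\[
D(q)=\limsup_{d\to\infty}\frac{M_q(d)}{d}
\]
and proved $A(q)/2\le D(q)\le q$, where $A(q)\le\sqrt q-1$ is Ihara's constant. The best improvements known to us are those of Beelen, Montanucci and Vicino \cite{BMV}:
\[
D(q)\le q-1,\qquad D(q)\ge1\ \ (q>2),\qquad
D(q)\ge\frac{q-\sqrt q}{\sqrt q+1}\ \ (q\text{ a square}).
\]
All these lower bounds are smaller than $\sqrt q$. Both papers point out that $D(q)$ is unknown for every $q$.

\smallskip
\emph{Space-filling curves.} Answering a question of Katz \cite{Ka}, Gabber \cite{Ga} and Poonen \cite{Po} proved that there are smooth curves in $\PP^n$ containing $\PP^n(\F_q)$. By \eqref{eq:homma}, such a curve has degree at least $\delta_n$. For $n=2$ the minimum is $\delta_2=q+2$, by work of Tallini and of Homma and Kim \cite{HK13}. For $n=3$ and $q\le7$, Campbell, Dedvukaj, McCormick, Moon and Morales \cite{CDMMM} found smooth examples of degree $(q+1)(q+2)$ by computer. That degree is optimal among complete intersections, but it exceeds $\delta_3=q^2+2q+3$.

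\smallskip
\emph{The Sziklai bound in $\PP^n$.} Beelen and Montanucci \cite[Conjecture~1.1]{BM} conjectured that a nondegenerate curve of degree $d$ in $\PP^n$, $n\ge3$, has at most $(d-n+1)q+1$ rational points. They proved this for $n=3$ and for $d\ge(n-1)q$.

\subsection{What is new}

\begin{maintheorem}\label{thm:A}
For every prime power $q$ we have $D(q)=q-1$. More precisely:
\begin{enumerate}
\item[(a)] If $n\ge1$ and $\delta_n\le d<\delta_{n+1}$, then $M_q(d)\le(q-1)d+n+1$. Equality holds for $d=\delta_n$.
\item[(b)] $\displaystyle\lim_{d\to\infty}\frac1d\max_{e\le d}M_q(e)=q-1$.
\end{enumerate}
\end{maintheorem}

The inequality in (a) is a consequence of \eqref{eq:homma}. The new content is the matching lower bounds. The one in (a) comes from the following curves. For a vector $x$, write $x^{(q)}$ for the vector of $q$-th powers of its coordinates.

\begin{maintheorem}\label{thm:B}
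Let $n\ge2$, and let $S$ be a square matrix of size $n+1$ over $\F_q$ with irreducible characteristic polynomial. Then
\[
\bigl\{x\in\PP^n:\ \rank\bigl(x,\;Sx,\;x^{(q)}\bigr)\le2\bigr\},
\]
with its reduced structure, is a smooth geometrically irreducible curve of degree $\delta_n$ and genus $(n-1)(\pi_n-1)/2$ that contains $\PP^n(\F_q)$.

Hence the least degree of a curve containing $\PP^n(\F_q)$ is $\delta_n$, whether or not smoothness is required, and \eqref{eq:homma} is attained for all $n$ and $q$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $n\ge3$, and let $C\subset\PP^n$ be a nondegenerate curve of degree $d$. Then
\[
\#C(\F_q)\le(d-n+1)q+1 .
\]
Equality holds if and only if $C$ is a rational normal curve, or $q\le4$ and $C$ is a smooth elliptic curve of degree $n+1$ with $2q+1$ rational points.
\end{maintheorem}

Both extremal families appear in \cite[\S4]{BM}. That there are no others is new even for $n=3$.

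\subsection{The method and its sources}

A related construction appears in the paper of Hilario, Salom\~ao and Martins \cite{HSM}, which builds on Aubry and Iezzi \cite{AI}. They use linear projections to pinch a closed point $P$ of degree two to a rational point with local ring $\F_q+\mathfrak m_P$. Each such \emph{non-split singularity} gains one rational point. Our curves can be described by a similar pinching, and our proof of Theorem~\ref{thm:C} keeps track of such singularities.

For Theorems~\ref{thm:A} and~\ref{thm:B} we pinch a closed point of degree $n+1$ on $\PP^1$. The curve gains only one rational point. Its generalized Jacobian, however, is an open subset of $\PP^n$ containing all of $\PP^n(\F_q)$, and the Abel--Jacobi image in it is a line. We pull this line back by the Lang isogeny.

Such pullbacks are the basis of geometric class field theory \cite{Se}. As abstract curves, ours are the real cyclotomic function fields of Carlitz and Hayes \cite{Ha}, a known source of curves with many points \cite{Qu}. The valuations in Lemma~\ref{lem:val} have the same form as in Thakur's factorization of Gauss sums \cite{Th}. For $n=2$ we recover Tallini's curves. Our contribution is the projective model in every dimension and the fact that its degree is optimal.

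For Theorem~\ref{thm:C} we count all closed points of the normalization that lie over rational points, including the non-split ones. This count, unlike $\#C(\F_q)$, is easy to control under repeated projection. A single projection from a rational point was already used in \cite{BM} for $n=3$.

\section{Counting branches over rational points}\label{sec:count}

In this paper a \emph{map} is an $\F_q$-morphism $\varphi\colon X\to\PP^n$, where $n\ge1$, $X$ is a smooth curve, and the image is nondegenerate. It need not be birational onto its image. Its \emph{degree} is $d=\deg\varphi^*\OO(1)$. We have $d\ge n$, because $n+1\le h^0(\varphi^*\OO(1))\le d+1$. Define
\[
b(\varphi)=\#\{\text{closed points }Q\in X:\ \varphi(Q)\text{ is a rational point}\}.
\]
Then $b(\varphi)\ge\#X(\F_q)$ and $b(\varphi)\ge\#\varphi(X)(\F_q)$.

For a rational linear subspace $\Lambda\subsetneq\PP^n$, let $\mu(\Lambda)$ be the degree of the finite scheme $\varphi^{-1}(\Lambda)$. This scheme is the base divisor of the hyperplanes through $\Lambda$. So if $\Lambda$ has codimension at least two, projection from $\Lambda$ gives a map of degree $d-\mu(\Lambda)$.

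Suppose that $P$ is a rational point with $\mu(P)=1$. By Nakayama's lemma, $X\to\varphi(X)$ is then an isomorphism over a neighbourhood of $P$. Thus $\varphi$ is birational onto its image, and $P$ is a smooth point of the image.

The first lemma is Homma's averaging argument for \eqref{eq:homma}, applied to $b(\varphi)$.

\begin{lemma}\label{lem:avg}
A map $\varphi\colon X\to\PP^n$ of degree $d$ satisfies $b(\varphi)\le\pi_nd/\delta_n$.
\end{lemma}

\begin{proof}
The sum of the divisors $\varphi^*H$ over all rational hyperplanes $H$ has degree $\pi_nd$. It suffices to show that each point $Q$ counted by $b(\varphi)$ contributes at least $\delta_n$ to this degree.

Suppose $\deg Q=1$. For $1\le j\le n$, vanishing to order at least $j$ at $Q$ imposes at most $j$ linear conditions over $\F_q$ on a linear form. So at least $\pi_{n-j}$ rational hyperplanes vanish to order at least $j$ at $Q$. Summing over $j$ gives $\delta_n$.

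Suppose $\deg Q\ge2$. The rational hyperplanes through $\varphi(Q)$ contribute at least $2\pi_{n-1}$. By \eqref{eq:pidelta}, this is at least $\pi_{n-1}+\delta_{n-1}=\delta_n$.
\end{proof}

For $n=1$ and $n=2$ the lemma reads
\begin{equation}\label{eq:small}
b(\varphi)\le(q+1)d\quad(n=1),\qquad\quad
b(\varphi)\le dq-\frac{d(q-1)}{q+2}\quad(n=2).
\end{equation}

\begin{lemma}\label{lem:proj}
Let $\varphi\colon X\to\PP^n$ be a map with $n\ge2$, and let $P$ be a rational point of its image. Let $\varphi'\colon X\to\PP^{n-1}$ be the projection from $P$. Then
\[
b(\varphi')\ge b(\varphi)-\lfloor\mu(P)/2\rfloor .
\]
\end{lemma}

\begin{proof}
Let $Q$ be counted by $b(\varphi)$. If $\varphi(Q)\ne P$, then $\varphi'(Q)$ is the projection of a rational point, so it is rational. If $\deg Q=1$, then $\varphi'(Q)$ is again rational. The remaining points lie in $\varphi^{-1}(P)$ and have degree at least two. There are at most $\mu(P)/2$ of them.
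\end{proof}

\section{The pinched line and its Lang cover}\label{sec:lang}

Let $f\in\F_q[T]$ be monic and squarefree of degree $n+1\ge2$. Put $R=\F_q[T]/(f)$ and $k=\overline{\F}_q$, and let $\Theta\subset k$ be the set of roots of $f$.

Replacing $\F_q[T]$ by $\F_q+f\,\F_q[T]$ pinches the subscheme $f=0$ of $\PP^1$ to a single rational point. For $f$ irreducible of degree two, this is a non-split singularity as in \cite{HSM}. The generalized Jacobian of the pinched curve is the torus
\[
J=(\operatorname{Res}_{R/\F_q}\mathbb G_m)/\mathbb G_m ;
\]
see \cite[Chapter~V]{Se}. We need only the following explicit description of it.

Identify $\PP^n$ with the space of lines in $R$. For $x=\sum_{j=0}^n x_jT^j\in R\otimes k$ and $\theta\in\Theta$, put $z_\theta(x)=\sum_j x_j\theta^j$. The $z_\theta$ are homogeneous coordinates on $\PP^n_k$, and multiplication in $R\otimes k$ is coordinatewise in them. For $x^{(q)}=\sum_j x_j^qT^j$ we have
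\begin{equation}\label{eq:frob}
z_{\theta^q}\bigl(x^{(q)}\bigr)=z_\theta(x)^q .
\end{equation}
The torus $J$ is the open subset of $\PP^n$ where no $z_\theta$ vanishes. Its group of rational points is
\[
G=J(\F_q)=R^\times/\F_q^\times,
\]
and $G$ acts on $\PP^n$ by multiplication.

By Lang's theorem \cite[Chapter~VI]{Se}, the morphism
\[
\lambda\colon J\to J,\qquad x\mapsto x^{(q)}/x,
\]
is a finite \'etale Galois cover with group $G$. Let $U=\PP^1\setminus\{f=0\}$, with coordinate $t$. The Abel--Jacobi map
\[
\iota\colon U\to J,\qquad t\mapsto t-T,\quad\infty\mapsto1,
\]
identifies $U$ with the intersection of $J$ and the line spanned by $1$ and $T$. Define
\[
C_f^\circ=\lambda^{-1}(\iota(U)),\qquad C_f=\text{the closure of $C_f^\circ$ in $\PP^n$}.
\]
Both are defined over $\F_q$. The scheme $C_f^\circ$ is an \'etale $G$-torsor over $U$, so it is smooth of pure dimension one. It contains $\lambda^{-1}(1)=G$.

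Let $\nu\colon X\to\PP^n_k$ be the normalization of $C_f\otimes k$. We do not yet know that $X$ is connected. The function $t$ extends to a finite morphism $X\to\PP^1_k$ of degree $\#G$. The group $G$ acts on $X$, compatibly with $\nu$. It is transitive on each fibre of $t$ and on the set of components of $X$. The ramification index of $t$ at a point $Q$ is the order of the stabilizer $G_Q$.

\begin{lemma}\label{lem:val}
Let $Q\in X$ lie over a root $\theta\in\Theta$ of degree $r$ over $\F_q$, with ramification index $e$. Up to a common additive constant, the valuations at $Q$ of the homogeneous coordinates $z_\eta$ are the numbers $w(\eta)$ given by
\[
w\bigl(\theta^{q^j}\bigr)=\frac{e\,q^j}{q^r-1}\quad(0\le j<r),\qquad
w(\eta)=0\quad\text{if $\eta$ is not conjugate to $\theta$}.
\]
In particular, the differences $w(\eta)-w(\eta')$ are integers.
\end{lemma}

\begin{proof}
On the component containing $Q$, represent $\nu$ by nonzero rational functions $z_\eta$. The equation $\lambda(x)=\iota(t)$ says that $x^{(q)}=c\,(t-T)\,x$ for a nonzero rational function $c$. By \eqref{eq:frob},
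\[
z_\eta^{\,q}=c\,(t-\eta^q)\,z_{\eta^q}\qquad(\eta\in\Theta).
\]
Set $w(\eta)=v_Q(z_\eta)-v_Q(c)/(q-1)$. Taking valuations gives
\[
q\,w(\eta)=w(\eta^q)+
\begin{cases}e&\text{if }\eta^q=\theta,\\0&\text{otherwise.}\end{cases}
\]
On a Frobenius orbit of length $m$ that does not contain $\theta$, we get $q^mw(\eta)=w(\eta)$, so $w(\eta)=0$. On the orbit of $\theta$, we get $w(\theta^{q^j})=q^jw(\theta)$ for $0\le j<r$, and $q^rw(\theta)=w(\theta)+e$.
\end{proof}

\begin{proposition}\label{prop:irr}
If $f$ is irreducible, then $C_f$ is smooth and geometrically irreducible. It has degree $\delta_n$ and genus $(n-1)(\pi_n-1)/2$, and it contains $\PP^n(\F_q)$. The complement $C_f\setminus C_f^\circ$ consists of the $n+1$ coordinate points of the system $(z_\theta)$.
\end{proposition}

\begin{proof}
Here $R$ is a field. So $G=\PP^n(\F_q)$, and this set lies on $C_f$.

Apply Lemma~\ref{lem:val} with $r=n+1\ge2$. The number $w(\theta^q)-w(\theta)=e/\pi_n$ is an integer, and $1\le e\le\#G=\pi_n$. Hence $e=\pi_n$, and there is exactly one point $Q_\theta$ over each $\theta\in\Theta$. Every component of $X$ surjects onto $\PP^1_k$, so $X$ is connected.

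The lemma now gives
\begin{equation}\label{eq:orders}
v_{Q_\theta}\bigl(z_{\theta^{q^j}}/z_\theta\bigr)=\frac{q^j-1}{q-1}=\pi_{j-1}\qquad(1\le j\le n).
\end{equation}
So $\nu(Q_\theta)$ is the coordinate point at which only $z_\theta$ is nonzero. These $n+1$ points are distinct and lie outside $J$. By the case $j=1$, the function $z_{\theta^q}/z_\theta$ is a local parameter at $Q_\theta$. Away from the points $Q_\theta$, the morphism $\nu$ is the inclusion of $C_f^\circ$. Thus $\nu$ is injective on points and on tangent vectors, so it is a closed immersion.

Fix $\eta\in\Theta$. The hyperplane $z_\eta=0$ misses $C_f^\circ$ and $\nu(Q_\eta)$. For each $j=1,\dots,n$ there is exactly one $\theta$ with $\theta^{q^j}=\eta$. By \eqref{eq:orders}, the degree of $C_f$ is $\pi_0+\dots+\pi_{n-1}=\delta_n$.

Finally, $\pi_n$ is prime to $q$, so $t$ is tamely ramified. The Riemann--Hurwitz formula gives $2g-2=-2\pi_n+(n+1)(\pi_n-1)$, which is the stated genus.
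\end{proof}

\begin{proposition}\label{prop:red}
If $f$ is reducible, then $C_f$ is geometrically irreducible of degree $\#G/(q-1)=\#R^\times/(q-1)^2$. It has at least $(q-1)\deg C_f$ rational points.
\end{proposition}

\begin{proof}
Write $R=R_1\times\dots\times R_m$ as a product of fields, with $m\ge2$. Let $G_i$ be the image of $R_i^\times$ in $G$. These subgroups generate $G$.

Let $Q$ lie over a root $\theta$ that belongs to the factor $R_i$, and use the notation of Lemma~\ref{lem:val}. Some root is not conjugate to $\theta$, so $\min_\eta w(\eta)=0$. Hence $w(\eta)$ is exactly the order of vanishing at $Q$ of the section $z_\eta$ of $\nu^*\OO(1)$. In particular $w(\theta)=e/(q^r-1)$ is a positive integer. Therefore
\[
\#G_Q=e\ge q^r-1\ge\#G_i .
\]

The nonzero coordinates of $\nu(Q)$ are the $z_\eta$ with $\eta$ not conjugate to $\theta$. If $\gamma\in R^\times$ fixes $Q$, it fixes $\nu(Q)$, so $z_\eta(\gamma)$ has the same value for all these $\eta$. By \eqref{eq:frob}, this value lies in $\F_q^\times$. So the class of $\gamma$ lies in $G_i$. We conclude that $G_Q=G_i$.

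Since $G$ is abelian and transitive on the components of $X$, all components have the same stabilizer. This stabilizer contains every $G_Q$, hence every $G_i$, so it equals $G$. Thus $X$ is connected.

To compute the degree, fix a root $\eta$, of degree $r$. The section $z_\eta$ vanishes only over the conjugates $\theta$ of $\eta$. If $\eta=\theta^{q^j}$ with $0\le j<r$, there are $\#G/e$ points over $\theta$, and $z_\eta$ vanishes to order $eq^j/(q^r-1)$ at each. Hence
\[
\deg C_f=\#G\sum_{j=0}^{r-1}\frac{q^j}{q^r-1}=\frac{\#G}{q-1}.
\]
The last assertion follows from $G\subset C_f(\F_q)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $f$ be the characteristic polynomial of $S$. The matrix $S$ makes $\F_q^{n+1}$ a one-dimensional vector space over the field $R$. After a change of coordinates over $\F_q$, we may assume that $S$ is multiplication by $T$ on $R$. The rank condition then says that
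\begin{equation}\label{eq:rank}
c\,x^{(q)}=(a_0+a_1T)\,x\qquad\text{for some }(a_0,a_1,c)\in k^3\setminus\{0\}.
\end{equation}

Let $x\in J(k)$. Then \eqref{eq:rank} forces $c\ne0$, because $x$ is a unit and $1,T$ are linearly independent. So for such $x$, condition \eqref{eq:rank} is equivalent to $\lambda(x)\in\iota(U)$.

Now let $x\notin J(k)$ satisfy \eqref{eq:rank}. If $c\ne0$, then by \eqref{eq:frob} the vanishing of $z_{\eta^q}(x)$ implies that of $z_\eta(x)$. As $\Theta$ is a single Frobenius orbit, all coordinates of $x$ would vanish. So $c=0$, and $x$ is an eigenvector of $S$, that is, a coordinate point. Conversely, every coordinate point satisfies \eqref{eq:rank}.

By Proposition~\ref{prop:irr}, the locus in the theorem is therefore $C_f$, and it has the stated properties. Any curve containing $\PP^n(\F_q)$ is nondegenerate. By Lemma~\ref{lem:avg}, applied to its normalization, it has degree at least $\delta_n$.
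\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(a) Let $C$ have degree $d$, with $\delta_n\le d<\delta_{n+1}$. Its linear span is a rational subspace $\PP^m$. If $m\le n$, then \eqref{eq:pidelta} gives
\[
\#C(\F_q)\le\pi_n\le(q-1)d+n+1 .
\]
Suppose $m\ge n+1$. The sequence $(m+1)/\delta_m$ is decreasing, since $\delta_{m+1}=\delta_m+\pi_m\ge2\delta_m$. By Lemma~\ref{lem:avg} and \eqref{eq:pidelta},
\[
\#C(\F_q)\le(q-1)d+\frac{(m+1)d}{\delta_m}\le(q-1)d+\frac{(n+2)d}{\delta_{n+1}}<(q-1)d+n+2 .
\]
This proves the inequality. For $d=\delta_n$, the curve of Proposition~\ref{prop:irr} has $\pi_n=(q-1)d+n+1$ rational points.

Since $\delta_n\ge q^{n-1}$, we obtain
\begin{equation}\label{eq:log}
M_q(d)\le(q-1)d+\log_qd+2\qquad\text{for all }d\ge1 .
\end{equation}
Also $M_q(\delta_n)>(q-1)\delta_n$ for all $n\ge1$. Hence $D(q)=q-1$.

(b) The upper bound follows from \eqref{eq:log}. For the lower bound, fix $0<\varepsilon<1$. List the monic irreducible polynomials $p$ with $q^{-\deg p}<\varepsilon$ as $p_1,p_2,\dots$, and put
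\[
\rho_j=\prod_{i\le j}\bigl(1-q^{-\deg p_i}\bigr).
\]
Then $\rho_j>(1-\varepsilon)\rho_{j-1}$. The number of monic irreducible polynomials of degree $r$ is asymptotic to $q^r/r$. So $\sum_i q^{-\deg p_i}$ diverges, and $\rho_j\to0$. Fix $j_0$ with $\rho_{j_0}\le\rho_1/q$.

Given a large $d$, put $y=(q-1)^2d$, and choose $m$ with $\rho_1q^{m-1}\le y<\rho_1q^m$. Let $j\ge1$ be least with $\rho_jq^m\le y$. Then $2\le j\le j_0$ and $\rho_jq^m>(1-\varepsilon)y$.

Put $r=m-\deg(p_1\cdots p_j)$. For $d$ large, $r$ exceeds the degrees of $p_1,\dots,p_{j_0}$. Choose a monic irreducible polynomial $p$ of degree $r$, and let $f=p_1\cdots p_j\,p$. This polynomial is squarefree and reducible, and
\[
(1-\varepsilon)^2y\ \le\ \#R^\times=\rho_jq^m(1-q^{-r})\ \le\ y .
\]
By Proposition~\ref{prop:red}, the curve $C_f$ has degree at most $d$ and at least $(1-\varepsilon)^2(q-1)d$ rational points. Now let $\varepsilon\to0$.
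\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:avg} uses only irreducibility over $\F_q$. So Theorem~\ref{thm:A} is unchanged if $M_q(d)$ is defined using all $\F_q$-irreducible curves. By Theorem~\ref{thm:B}, part (a) and the value of $D(q)$ are also unchanged if only smooth curves are allowed.
\end{remark}

\section{Proof of Theorem \ref{thm:C}}

\subsection{The inequality}

We return to the notation of Section~\ref{sec:count}. For a map $\varphi\colon X\to\PP^n$ of degree $d$, define its \emph{excess} by
\[
E(\varphi)=b(\varphi)-(d-n+1)q-1 .
\]
Since $d\ge n$, the image of $\varphi$ has a rational point whenever $E(\varphi)\ge0$.

Let $n\ge2$, let $P$ be a rational point of the image, and put $\mu=\mu(P)\ge1$. The projection $\varphi'$ from $P$ has degree $d-\mu$. Lemma~\ref{lem:proj} gives
\begin{equation}\label{eq:excess}
E(\varphi')\ \ge\ E(\varphi)+(\mu-1)q-\lfloor\mu/2\rfloor\ \ge\ E(\varphi)+(\mu-1)(q-1).
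\end{equation}

\begin{proposition}\label{prop:excess}
Every map $\varphi\colon X\to\PP^n$ with $n\ge2$ has $E(\varphi)\le0$, with one exception. The exception is that $n=2$, $q=4$, and $\varphi$ is an isomorphism onto a quartic projectively equivalent to $K$. In that case $E(\varphi)=1$.
\end{proposition}

\begin{proof}
Suppose $E(\varphi)>0$, and first let $n=2$. If $d\ge q+2$, then \eqref{eq:small} gives $b(\varphi)\le(d-1)q+1$. So $d\le q+1$.

Suppose some rational point $P$ has $\mu=\mu(P)\ge2$. Lemma~\ref{lem:proj} and \eqref{eq:small} give
\[
b(\varphi)\le(q+1)(d-\mu)+\lfloor\mu/2\rfloor\le(q+1)(d-2)+1=(d-1)q+1-(q+2-d).
\]
This contradicts $E(\varphi)>0$. So $\mu(P)=1$ for every rational point $P$ of the image, and there is at least one such point. Hence $\varphi$ is birational onto a plane curve of degree $d\ge2$ with exactly $b(\varphi)$ rational points. By the theorem of Homma and Kim \cite{HK10}, we have $q=4$, this curve is equivalent to $K$, and $b(\varphi)=14$. As $K$ is smooth, $\varphi$ is an isomorphism onto its image.

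Now let $n\ge3$, and use induction on $n$. Project from a rational point of the image. By \eqref{eq:excess}, $E(\varphi')>0$, so $\varphi'$ is the exceptional map. Thus $n=3$, the curve $X$ has genus $3$, and $E(\varphi')=1$. Then \eqref{eq:excess} forces $\mu=1$, so $d=5$. By Riemann--Roch, a line bundle of degree $5$ on a curve of genus $3$ has $h^0=3$. So it gives no map with nondegenerate image in $\PP^3$, a contradiction.
\end{proof}

Let $\varphi\colon X\to\PP^n$ be the normalization of the curve $C$ in Theorem~\ref{thm:C}. Proposition~\ref{prop:excess} gives
\[
\#C(\F_q)\le b(\varphi)\le(d-n+1)q+1 ,
\]
which is the conjecture of Beelen and Montanucci.

\subsection{The cases of equality}

The curves listed in Theorem~\ref{thm:C} attain the bound. For the converse we use two classical results.

\begin{itemize}
\item \emph{Castelnuovo's bound} \cite[Theorem~7.111]{HKT}. A nondegenerate curve of degree $d$ in $\PP^3$ that is not strange has geometric genus at most $\lfloor(d-2)^2/4\rfloor$. Here \emph{strange} means that the tangent lines at all smooth points pass through a common point.
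\item \emph{The Bose--Qvist bound} \cite[Chapter~16]{Hi}. If $q>2$, a subset of $\PP^3(\F_q)$ with no three points collinear has at most $q^2+1$ points.
\end{itemize}

Put $s=d-n+1$ and $N=sq+1$, and assume $\#C(\F_q)=N$. Then $E(\varphi)=0$. Let $g$ be the genus of $X$.

\medskip\noindent
\emph{Step 1: reduction to $\PP^3$.}
Let $\psi\colon X\to\PP^m$ be any map with $m\ge3$ and $E(\psi)=0$. Let $\psi'$ be its projection from a rational point $P$ of the image. Proposition~\ref{prop:excess} gives $E(\psi')<q-1$, even in the exceptional case. So $\mu(P)=1$ by \eqref{eq:excess}. If $m\ge4$, then \eqref{eq:excess} and Proposition~\ref{prop:excess} also give $E(\psi')=0$.

Projecting $n-3$ times, we obtain a map $\psi\colon X\to\PP^3$ of degree $s+2$ with $E(\psi)=0$. From now on $\mu$ refers to $\psi$. Every rational point $P$ of $Y=\psi(X)$ has $\mu(P)=1$. Hence $\psi$ is birational onto $Y$, the rational points of $Y$ are smooth, and $\psi$ maps $X(\F_q)$ bijectively onto $Y(\F_q)$. In particular $\#X(\F_q)=N$.

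\medskip\noindent
\emph{Step 2: $g\le\lfloor s^2/4\rfloor$.}
By Castelnuovo's bound, it suffices to show that $Y$ is not strange. Let $\ell$ be the tangent line at a rational point of $Y$. Then $\mu(\ell)\ge2$, so projection from $\ell$ is a map $X\to\PP^1$ of degree at most $s$.

If $Y$ were strange, every tangent line would meet $\ell$, and this map would be inseparable. Each of its fibres would then have at most $s/2$ points. This gives $N\le(q+1)s/2<sq+1$, a contradiction.

\medskip\noindent
\emph{Step 3: the cases $s\le3$.}
If $s=1$, then $g=0$ and $d=n$, so $C$ is a rational normal curve.

If $s=2$, then $g\le1$ and $N=2q+1$. So $g=1$, and Hasse's bound gives $q\le4$. The map $\varphi$ is given by a complete linear system of degree $n+1\ge4$, so it is an embedding. This is the second family in the theorem.

If $s=3$, then $g\le2$, so $X$ has a map to $\PP^1$ of degree at most two. This gives $3q+1\le2(q+1)$, which is false.

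\medskip\noindent
\emph{Step 4: if $s\ge4$, then $s\le q$.}
Assume $s\ge4$ from now on. Projection from a rational point of $Y$ is a map to $\PP^2$ of degree $s+1$. By \eqref{eq:small},
\[
sq+1\le(s+1)q-\frac{(s+1)(q-1)}{q+2},
\]
that is, $s\le q+1$. In particular $q\ge3$.

Every rational line $\ell$ has $\mu(\ell)\le2$. Otherwise projection from $\ell$ would give $sq+1\le(s-1)(q+1)$, that is, $s\ge q+2$. So no three points of $Y(\F_q)$ are collinear. The Bose--Qvist bound now gives $s\le q$.

\medskip\noindent
\emph{Step 5: $2g\ge(s-1)(q-2)$.}
We apply the argument of St\"ohr and Voloch \cite{SV} to a suitable plane projection. Fix $Q\in X(\F_q)$. The nonzero linear forms over $\F_q$ have exactly four orders of vanishing at $Q$. We have $\mu(\psi(Q))=1$, and $\mu(\ell)\le2$ for all rational lines $\ell$. So these orders are $0,1,2,j$ for some $j\ge3$.

The plane of order $j$ is unique, and it contains at most $s+2<N$ points of $Y$. Choose $P\in Y(\F_q)$ off this plane. The forms vanishing at $P$ then have orders $0,1,2$ at $Q$.

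Projection from $P$ is given by a triple $x=(x_0,x_1,x_2)$ of sections of a line bundle $L$ of degree $s+1$. In a local trivialization of $L$, put
\[
W=\det\bigl(x,\;x^{(q)},\;dx\bigr).
\]
Replacing $x$ by $hx$ multiplies $W$ by $h^{q+2}$. So $W$ is a global section of $\omega_X\otimes L^{q+2}$.

Near $Q$ we may take $x=(1,u,v)$, where $u$ is a local parameter and $v=u^2+O(u^3)$. Then
\[
W=(u^q-u)\,dv-(v^q-v)\,du=\bigl(-u^2+O(u^3)\bigr)\,du ,
\]
so $W\ne0$.

At any rational point of $X$, expand $x=a+a'\tau+O(\tau^2)$ in a local parameter $\tau$, with $a,a'\in\F_q^3$. Then $x^{(q)}=a+O(\tau^2)$, so
\[
x-x^{(q)}-\tau\,\frac{dx}{d\tau}=O(\tau^2).
\]
Hence $W$ vanishes to order at least two at every rational point. Comparing degrees gives
\[
2(sq+1)\le2g-2+(q+2)(s+1),
\]
which is the claim.

\medskip\noindent
\emph{Step 6: conclusion.}
Steps 2, 4 and 5 give
\[
4\le s\le q,\qquad(s-1)(q-2)\le2g\le2\lfloor s^2/4\rfloor .
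\]
So $(s-1)(s-2)\le s^2/2$, which forces $s\le5$. If $s=4$, then $q=4$ and $g\le4$. If $s=5$, then $q=5$ and $g\le6$. In both cases $N=q^2+1$.

We exclude these two cases by Ihara's argument \cite{Ih}. By Weil's theorem there are real numbers $t_1,\dots,t_g$ with
\[
N=q+1-\sum_i t_i,\qquad\#X(\F_{q^2})=q^2+1+2gq-\sum_i t_i^2 .
\]
Since $\#X(\F_{q^2})\ge N=q^2+1$, we have $\sum_i t_i^2\le2gq$. The Cauchy--Schwarz inequality gives $(q^2-q)^2\le2g^2q$. This implies $144\le128$ for $q=4$, and $400\le360$ for $q=5$. Both are false. So $s\ge4$ is impossible, and Theorem~\ref{thm:C} is proved. \qed

\begin{remark}
We leave two related questions open. The first is whether $M_q(d)/d$ converges when the degree is required to be exactly $d$, rather than at most $d$ as in Theorem~\ref{thm:A}(b). The second is whether, for $n\ge3$, every curve of degree $\delta_n$ containing $\PP^n(\F_q)$ has the form given in Theorem~\ref{thm:B}.
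\end{remark}

\end{document}
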